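\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\Sz}{\mathrm{Sz}}
\newcommand{\Ree}{\mathrm{Ree}}
\newcommand{\aut}{\mathrm{Aut}}

\title[Graphs with local actions of Lie type]{Graphs with local actions of Lie type and amalgams of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a group of automorphisms of a finite connected graph. Suppose that the socle of every local action is a product of groups of Lie type in characteristic $p$, over fields with at least $11$ elements, that it is a minimal normal subgroup, and that it acts on the cosets of a parabolic subgroup. We show that the largest normal $p$-subgroups of the vertex and arc stabilisers are unipotent radicals in a group of Lie type. We deduce that $G_x^{[11]}=1$, and that $G_x^{[6]}=1$ if $G$ is vertex-transitive. Both radii are best possible. The main step extends the theorem of Delgado and Stellmacher on weak $BN$-pairs, for these fields, from rank two to every rank.
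\end{abstract}

\maketitle

\section{Introduction}

Graphs are finite, connected and simple. Let $\Gamma$ be a graph and $G\leqslant\aut(\Gamma)$. The \emph{local action} at a vertex $x$ is the permutation group $G_x^{\Gamma(x)}$ that the stabiliser $G_x$ induces on the neighbours of $x$. We write $G_x^{[i]}$ for the subgroup fixing every vertex within distance $i$ of $x$. Suppose that all local actions are primitive. Weiss \cite{WeissC} conjectured that, when $G$ is vertex-transitive, $G_x^{[c]}=1$ for some $c$ depending only on the valency. Without vertex-transitivity this is the Goldschmidt--Sims Conjecture, whose trivalent case is the subject of \cite{Gold}. Poto\v{c}nik, Spiga and Verret \cite{psv} extended Weiss' conjecture to semiprimitive local actions.

The standard examples with $G_x^{[2]}\neq1$ come from pairs of parabolic subgroups in a group of Lie type. Their local actions are again of Lie type, with parabolic point stabilisers, and these local actions have been particularly difficult. For $\PSL_n(q)$ acting on projective points, Trofimov proved in a long series of papers that $G_x^{[6]}=1$ in the vertex-transitive case (see \cite{TrofSummary}). Actions on subspaces of higher dimension are studied by Trofimov and Weiss \cite{TW1,TW2}. Pushing up methods have settled other families, such as the affine groups (Spiga \cite{spigaffine}) and the symmetric groups on ordered pairs (Morgan \cite{Morgan}); see also \cite{Trof22}. Without vertex-transitivity, the fundamental result for local actions of Lie type is that of Delgado and Stellmacher \cite{DS}, in which both local actions have Lie rank one.

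Here we treat all Lie types, all ranks and all parabolic subgroups together, provided that the field is not small. Call a permutation group $L$ \emph{parabolic of characteristic $p$} if
\begin{itemize}
\item $F^*(L)$ is a transitive minimal normal subgroup of $L$;
\item its simple factors are groups of Lie type over $\mathbb F_q$, where $q=p^f\geqslant 11$; and
\item its point stabilisers are parabolic subgroups.
\end{itemize}
For twisted groups, $q$ is the parameter in the usual notation $\PSU_n(q)$, ${}^3D_4(q)$, $\Sz(q)$, and so on. Product actions are allowed, and $L$ need not be primitive.

\begin{theorem}\label{thm:main}
Let $G\leqslant\aut(\Gamma)$, and suppose that every local action is parabolic of characteristic $p$. Let $\{x,y\}$ be an edge.
\begin{enumerate}
\item[(a)] There are parabolic subgroups $M$, $M_x$, $M_y$ of a direct product of groups of Lie type in characteristic $p$, and an isomorphism $O_p(M)\to O_p(G_{xy})$ that carries $O_p(M_x)$ onto $O_p(G_x)$ and $O_p(M_y)$ onto $O_p(G_y)$.
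\item[(b)] $G_x^{[11]}=1$.
\item[(c)] If $O_p(G_{xy})$ acts nontrivially on both $\Gamma(x)$ and $\Gamma(y)$, then $G_x^{[10]}=1$.
\item[(d)] If $G$ is vertex-transitive, then $G_x^{[6]}=1$.
\end{enumerate}
None of the numbers $11$, $10$ and $6$ can be lowered.
\end{theorem}

So for these local actions the conjectures hold with a radius that does not depend on the valency. In the setting of Weiss' conjecture, the Thompson--Wielandt theorem says that $G_{xy}^{[1]}=G_x^{[1]}\cap G_y^{[1]}$ is a $p$-group for some prime $p$ (see \cite{SpigaTW}). We settle all but four primes, with no further assumption on the local action.

\begin{corollary}\label{cor:weiss}
Let $G\leqslant\aut(\Gamma)$ be vertex-transitive with primitive local action. Then either $G_x^{[6]}=1$, or $G_{xy}^{[1]}$ is a $p$-group with $p\in\{2,3,5,7\}$.
\end{corollary}

Both results come from a theorem on amalgams. By a \emph{rank one group} we mean a central quotient of $\SL_2(q)$, $\SU_3(q)$, $\Sz(q)$ or $\Ree(q)$, where $q\geqslant 11$ is a power of $p$.

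\begin{theorem}\label{thm:amalgam}
Let $L_1,\dots,L_n$ be finite subgroups of a (possibly infinite) group, with a common Sylow $p$-subgroup $U$. Suppose that
\begin{enumerate}
\item each $L_i/O_p(L_i)$ is a rank one group;
\item $N_{L_i}(U)$ normalises $L_j$ for all $i$ and $j$;
\item no nontrivial subgroup of $U$ is normal in every $L_i$.
\end{enumerate}
Then there are a direct product $\widehat G$ of simply connected finite groups of Lie type in characteristic $p$, a Sylow $p$-subgroup $\widehat U$ of $\widehat G$, and an isomorphism $\varphi\colon\widehat U\to U$ with the following property. The groups $O_p(L_i)$ are exactly the groups $\varphi(O_p(P))$, where $P$ runs over the minimal parabolic subgroups properly containing $N_{\widehat G}(\widehat U)$. If the $O_p(L_i)$ are distinct, then $\varphi$ extends to epimorphisms $O^{p'}(P)\to L_i$ with central kernels of order prime to $p$.
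\end{theorem}

Amalgams of this kind were studied, over all fields, by Delgado and Stellmacher \cite{DS} for $n=2$ and by Stellmacher and Timmesfeld \cite{ST} for $n=3$. For larger $n$ there are the identification theorems of Niles \cite{Niles}, Timmesfeld \cite{Timm}, and Meierfrankenfeld, Stroth and Weiss \cite{MSW}. Those theorems need information about the groups $\langle L_i,L_j\rangle$, which a graph does not provide. Theorem~\ref{thm:amalgam} assumes nothing about these groups.

The proof uses the characters of a torus to recover a Weyl group, an idea that goes back to \cite{Niles}. We count these characters along a tree of conjugates of $U$, and the count divides the edges of the tree into finitely many walls. Applying \cite{DS} inside centralisers of subtori then lets us compare edges of one wall, however far apart they are. The classification of finite simple groups enters only in Corollary~\ref{cor:weiss}.

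Section~2 collects the facts we need. Theorem~\ref{thm:amalgam} is proved in Section~3, and Theorem~\ref{thm:main} and its corollary in Section~4. Section~5 shows that the radii are sharp.

\section{Preliminaries}

Our reference for groups of Lie type is \cite{GLS}. We use the following standard lemma several times.

\begin{lemma}[Hauptlemma]
Suppose that all local actions are transitive, and let $K\leqslant G_{xy}$. If $N_{G_x}(K)$ and $N_{G_y}(K)$ are transitive on $\Gamma(x)$ and $\Gamma(y)$ respectively, then $K=1$.
\end{lemma}

Let $H$ be a finite abelian $p'$-group. A \emph{character} of $H$ is a homomorphism $H\to\overline{\mathbb F}_p^{\times}$, and we write characters additively. Suppose that $H$ acts on a $p$-group $X$. The \emph{weights} of $X$ are the characters, counted with multiplicity, that occur in the $H$-composition factors of $X$ after extending scalars to $\overline{\mathbb F}_p$. The characters $\chi$ and $p\chi$ have the same multiplicity. By coprime action, for $A\leqslant H$ the weights of $C_X(A)$ are the weights of $X$ that vanish on $A$.

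We also note that a positive multiple of $p^f-1$ has digit sum at least $f(p-1)$ in base $p$.

Let $L$ be a rank one group, let $XT$ be a Borel subgroup with $X$ a Sylow $p$-subgroup and $T$ a Cartan subgroup, and let $n\in N_L(T)\setminus T$. Suppose that $L$ is normal in $LH$, where $H\geqslant T$ is an abelian $p'$-group inducing diagonal automorphisms. Put $H_0=C_H(L)$, and let $\Psi$ be the multiset of weights of $X$. A weight is \emph{faithful} if its kernel is $H_0$.

\begin{lemma}\label{lem:rank1}
With this notation the following hold.
\begin{enumerate}
\item[(i)] $H/H_0$ is cyclic, the weights of $X/\Phi(X)$ are faithful, and $[H,n]\leqslant T$. On the characters vanishing on $H_0$, the element $n$ acts as $-q$ if $L$ is unitary and as $-1$ otherwise.
\item[(ii)] The members of $\Psi$ and $-\Psi$ have pairwise distinct restrictions to $T$.
\item[(iii)] The unfaithful weights in $\Psi$, if there are any, have a common kernel $A$. Moreover $X=[X,A]$, and $O^{p'}(C_L(A))$ is a rank one group.
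\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is standard. The group $X/\Phi(X)$ is the additive group of a field $F$, of order $q^2$ in the unitary case and $q$ otherwise. On it $T$ induces a subgroup of index $d$ in $F^\times$, where $d=(2,q-1)$, $(3,q+1)$, $1$, $1$ for the four types in order. The weights of $X$ are the maps $s\mapsto s^{ep^a}$, where $e$ lies in
\[
\{1\},\qquad \{1,\,1+q\},\qquad \{1,\,1+\sqrt{2q}\},\qquad \{1,\,1+\sqrt{3q},\,2+\sqrt{3q}\}
\]
respectively. In the first two cases, a failure of (ii) would make a nonzero integer $2(p^a\pm1)$ with $p^a\leqslant\sqrt q$ divisible by $q-1$, or a nonzero integer $3(p^a\pm1)$ with $p^a\leqslant q$ divisible by $q^2-1$. This forces $q\leqslant9$. In the last two cases (ii) follows by comparing digits in base $p$, since $2+\sqrt{3q}$ is a unit modulo $q-1$ in the Ree case.

Unfaithful weights occur only for $e=1+q$ and $e=1+\sqrt{3q}$. There $A$ has no nontrivial fixed point on $X/\Phi(X)$, and $O^{p'}(C_L(A))$ is $\SL_2(q)$ or $\PSL_2(q)$ respectively.
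\end{proof}

\begin{lemma}\label{lem:diag}
Let $R$ be a central quotient of a direct product of simply connected groups of Lie type in characteristic $p$, over fields of order at least $11$. Let $XT$ be a Borel subgroup.
\begin{enumerate}
\item[(i)] If $h\in\aut(R)$ normalises $X$ and $T$, and $[T,h,h]=1$, then $h$ is diagonal. In particular $h$ centralises $T$.
\item[(ii)] If a $p$-element of $\aut(R)$ normalises a parabolic subgroup $P$ and centralises $P/O_p(P)$, then it is induced by an element of $O_p(P)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $X_i$ be a simple root subgroup and let $a$ be a weight of $T$ on $X_i/\Phi(X_i)$. Then $2(ha)=a+h^2a$. Let $h$ take the node $i$ to the node $j$, and let $T_j\leqslant T$ be the Cartan subgroup of the rank one group at $j$.

Suppose that $j\neq i$. If $i$ and $j$ are not adjacent, then $2(ha)$ vanishes on $T_j$, contrary to Lemma~\ref{lem:rank1}(ii). If they are adjacent, then $h$ induces a graph automorphism interchanging them, so they span a diagram $A_2$, or $B_2$ with $p=2$, or $G_2$ with $p=3$. Restricting to $T_j$ shows that $q-1$ divides an integer of the form $4p^b+p^c+p^e$. Its digit sum is at most $3$, $4$ or $6$ for $p=2$, $p=3$ or $p\geqslant5$ respectively, and this is impossible for $q\geqslant11$.

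So $j=i$, $ha=p^ea$ for some $e$, and $(p^e-1)^2a=0$. Let $F$ and $d$ be as in the previous proof, and let $q_0$ be the order of the fixed field of $s\mapsto s^{p^e}$ in $F$. Then $|F|-1$ divides $d(q_0-1)^2$. If $q_0<|F|$, then $|F|=q_0^2$ and $q_0+1$ divides $2d$, which again contradicts $q\geqslant 11$. Thus $h$ fixes every such weight $a$. Its graph and field parts are therefore trivial.

(ii) We may assume that $XT\leqslant P$. After multiplication by an element of $O_p(P)$, the automorphism normalises $X$ and centralises $T$. It is then diagonal by (i), and the group of diagonal automorphisms has order prime to $p$.
\end{proof}

We need the following case of the theorem of Delgado and Stellmacher.

\begin{theorem}[{\cite[Theorem A]{DS}}]\label{thm:DS}
Let $(P_1,P_2,B)$ be an amalgam of finite groups in which no nontrivial subgroup of $B$ is normal in both $P_i$. Suppose, for $i=1,2$, that $B$ is the normaliser in $P_i$ of a Sylow $p$-subgroup, that $O^{p'}(P_i)/O_p(P_i)$ is a rank one group, and that $C_{P_i}(O_p(P_i))\leqslant O_p(P_i)$. Then the amalgam is isomorphic to the amalgam of parabolic subgroups in a group between $G_0$ and $\aut(G_0)$, where $G_0$ appears in the following table.
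\end{theorem}
\[
\begin{array}{c|ccccccc}
G_0&\PSL_3(q)&\PSp_4(q)&G_2(q)&\PSU_4(q)&\PSU_5(q)&{}^3D_4(q)&{}^2F_4(q)\\ \hline
m&3&4&6&4&4&6&8\\
v&1&2&3&1+q&1+q&1+q+q^2&2+\sqrt{2q}
\end{array}
\]
Here $q\geqslant11$, and the Weyl group has order $2m$. We record some properties of these groups.

\begin{enumerate}
\item[(R1)] A Cartan subgroup of $G_0$ is not cyclic, since it contains a quotient of $C_{q-1}\times C_{q-1}$ by a subgroup of order at most $5$.
\item[(R2)] The simple root subgroups generate a Sylow $p$-subgroup. (For $q\geqslant 4$ this holds in every rank.)
\item[(R3)] Give the label $1$ to the short node. For $\PSU_5(q)$ and ${}^2F_4(q)$ this means the node of type $\SU_3(q)$ or $\Sz(q)$, and for $\PSL_3(q)$ it means either node. Let $r_1,r_2$ be the simple reflections. If $a$ is a faithful weight of the first simple root subgroup, then $b=(r_2-1)a$ is a weight of the second, and $(r_1-1)b=va$. Every weight of the second arises in this way.
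\item[(R4)] Let $T_1$ be the Cartan subgroup of the first rank one group. In (R3), the restriction $b|_{T_1}$ depends only on $a|_{T_1}$ and the type of $G_0$. It determines $b$ among the weights of the second root subgroup, because $T_1$ acts on that subgroup as a group of scalars of index at most $3$.
\end{enumerate}

Next we need a computation in a finite Coxeter group $W$ with simple roots $\Pi$. A sequence $J_1,\dots,J_t$ of subsets of $\Pi$ \emph{kills} a positive root $\alpha$ if $w_t\cdots w_1\alpha<0$ for some $w_k\in W_{J_k}$.

\begin{lemma}\label{lem:kill}
Let $W$ be an irreducible Weyl group or the dihedral group of order $16$.
\begin{enumerate}
\item[(i)] Let $\Pi=I\sqcup J$ with $J$ connected and $I,J\neq\emptyset$. Suppose that $I$ is connected, or that a group of symmetries of the Coxeter diagram permutes the components of $I$ transitively. Then both alternating sequences of ten terms from $\{I,J\}$ kill every positive root.
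\item[(ii)] Suppose that $\Pi$ is the union of the images of a connected subset under a group of symmetries of the Coxeter diagram. Then each positive root is killed by a sequence of five of these images.
\end{enumerate}
\end{lemma}
\begin{proof}
For the dihedral group, five alternating terms kill every positive root. So let $W$ be a Weyl group. We make two observations.

First, a sequence that kills a dominant root $\theta$ kills every positive root $u\theta$ with $u\in W$. Indeed, given $w\in W_{J_t}\cdots W_{J_1}$, the lifting property of the Bruhat order \cite[2.2.7]{BB} gives $w'$ in the same set with $w'u\geqslant w$, and then $w'u\theta\leqslant w\theta$. For the same reason, the lowest possible image of $\theta$ is reached by passing to the lowest root of the orbit at each step.

Second, let $\Pi=I\sqcup J$ with both parts nonempty. For a root $\alpha$, let $\sigma(\alpha)$ be the sum of its coefficients at the nodes that have a neighbour in the other part. Let $\sigma$ be the value at the highest root. Then $\sigma+1$ alternating terms kill every positive root. To see this, pass to the lowest root of the orbit at each step, and consider a step after the first whose result $\beta$ is positive. If the step left $\sigma(\cdot)$ unchanged, or if $\sigma(\beta)=0$, then $\beta$ would be antidominant, which is absurd.

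In (i) we have $\sigma\leqslant9$ except in three cases. In Bourbaki's notation these are $E_8$ with $I=\{1,2,3,4\}$, $E_8$ with $I=\{1,3\}$, and $F_4$ with $I=\{1,4\}$. In the first case, starting with $J$,
\begin{equation}\label{eq:E8}
\begin{split}
23465432&\to23464321\to12244321\to12243210\to11233210\\
&\to11232100\to01122100\to01121000\to00001000\to\text{negative}
\end{split}
\end{equation}
takes nine steps. In the second, again starting with $J$,
\[
\begin{split}
23465432&\to22454321\to12354321\to12343210\to12243210\\
&\to11221000\to01121000\to00100000\to\text{negative}
\end{split}
\]
takes eight. In the third, $2342\to1342\to1122\to0120\to\text{negative}$ takes four, and the short roots follow by symmetry. This proves (i).

In (ii) we may assume that the subset is proper. If no two images cover $\Pi$, then the type is $D_4$ and $1211\to0111\to0001\to\text{negative}$ takes three steps. Otherwise two images contain the parts $I$ and $J$ obtained by deleting one edge, which we may take to be the middle edge for $F_4$. For $A_n$, $D_n$ and $B_2$ we have $\sigma\leqslant4$. For $E_6$ and $G_2$ we have $\sigma\leqslant5$, and each dominant root is fixed by $W_I$ or $W_J$, which saves one step. For $F_4$, starting with $\{1,2\}$,
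\begin{equation}\label{eq:F4}
2342\to1242\to1220\to0120\to0100\to\text{negative}
\end{equation}
takes five steps, and the short roots follow by symmetry.
\end{proof}

\section{Amalgams}

In this section we work under the following hypothesis.

\begin{hypothesis}\label{hyp}
The groups $U$, $H$ and $L_i$ $(i\in I)$, with $I$ finite, are finite subgroups of some group. The group $U$ is a Sylow $p$-subgroup of each $L_i$, and $L_i/Q_i$ is a rank one group, where $Q_i=O_p(L_i)$. The group $H$ is an abelian $p'$-group that normalises $U$ and each $L_i$, and it induces diagonal automorphisms on $L_i/Q_i$. Finally $T_i=H\cap L_i$ is a complement to $U$ in $N_{L_i}(U)$.
\end{hypothesis}

This holds in Theorem~\ref{thm:amalgam}. There the groups $N_{L_i}(U)$ normalise each other, and we take $H$ to be a complement to $U$ in their product. Then $H$ is the product of its abelian normal subgroups $T_i$, so $[T_i,T_j,T_j]=1$ and Lemma~\ref{lem:diag}(i) applies.

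By the Frattini argument there is $n_i\in N_{L_i}(H)$ that does not normalise $U$. Since $C_U(H)\leqslant Q_i$, the element $n_i$ normalises $HC_U(H)$, and this group contains $n_i^2$. Let $\mathcal F$ be the free product of groups $\langle s_i\rangle$ of order two, for $i\in I$. Through $s_i\mapsto n_i$ it acts on $H$ and on its characters, and $U_w=wUw^{-1}$ is well defined for $w\in \mathcal F$. Write $r_i$ for the action of $s_i$ on characters.

We call the elements of $\mathcal F$ \emph{chambers}. They are the vertices of a tree, with an edge of type $i$ joining $w$ to $ws_i$. Paths in this tree are \emph{galleries}. For a directed edge $e=(w,ws_i)$ we set
\begin{align*}
L_e&=wL_iw^{-1}, & Q_e&=wQ_iw^{-1}=U_w\cap U_{ws_i},\\
H_e&=C_H(L_e/Q_e), & r_e&=ws_iw^{-1},
\end{align*}
and we let $\Psi_e$ be the set of weights of $U_w/Q_e$. Reversing $e$ replaces $\Psi_e$ by $-\Psi_e$. For $e=(1,s_i)$ we write $H_i$ and $\Psi_i$. A character is \emph{real} if it lies in some $\Psi_e$.

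Let $\delta_w(\chi)$ be the multiplicity of $\chi$ as a weight of $U_w$, minus that of $-\chi$. Note that $\delta_{vw}(v\chi)=\delta_w(\chi)$ for $v\in\mathcal F$.

\begin{claim}\label{cl:sign}
Let $\chi$ be real. Then $\delta_w(\chi)=\pm1$ for every $w$. The sign changes across an edge $e$ exactly when $\chi\in\pm\Psi_e$, and it is $+1$ at the start of $e$ if $\chi\in\Psi_e$. If $r_e\chi=-p^a\chi$ for some $a$, and in particular if $\chi$ vanishes on $H_e$, then $\chi\in\pm\Psi_e$.
\end{claim}
\begin{proof}
Let $e=(w,w')$. By Lemma~\ref{lem:rank1}(ii), $\delta_w-\delta_{w'}$ is $2$ on $\Psi_e$, $-2$ on $-\Psi_e$, and $0$ elsewhere. If $r_e\chi=-p^a\chi$, then $\delta_{w'}(\chi)=\delta_w(r_e\chi)=-\delta_w(\chi)$. So in that case $\delta_w(\chi)$ is $1$, $-1$ or $0$ according as $\chi$ lies in $\Psi_e$, in $-\Psi_e$, or in neither. By Lemma~\ref{lem:rank1}(i) this applies whenever $\chi\in\pm\Psi_e$. Thus $\delta(\chi)=\pm1$ at both ends of each edge across which it changes, and there is such an edge. All the assertions follow.
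\end{proof}

\begin{claim}\label{cl:wall}
If $\pm\Psi_e$ and $\pm\Psi_f$ have a common member, then $H_e=H_f$, $\pm\Psi_e=\pm\Psi_f$ and $C_{Q_e}(H_e)=C_{Q_f}(H_f)$.
\end{claim}
\begin{proof}
We may assume that $e$ and $f$ are distinct and point away from each other, starting at $w$ and $w'$. By induction on their distance, we may also assume that no edge between $w$ and $w'$ shares a character, up to sign, with $e$ or $f$. By Claim~\ref{cl:sign}, no edge between $w$ and $w'$ then has a character vanishing on $H_e$. Hence
\[
C:=C_{U_w}(H_e)=C_{U_{w'}}(H_e).
\]
A common member has the same sign at $w$ and $w'$, so we can choose $\psi\in\Psi_e\cap\Psi_f$. Let $A=\ker\psi$ and $V=C_C(A)$. We first show that
\begin{equation}\label{eq:same}
V\cap Q_e=V\cap Q_f.
\end{equation}

The weights of $V/(V\cap Q_e)$ are the real characters that vanish on $A$ and have sign $+1$ at $w$. The same is true of $V/(V\cap Q_f)$. So if \eqref{eq:same} fails, then $(V\cap Q_e)/(V\cap Q_e\cap Q_f)$ is nontrivial and its weights are among these characters.

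Put $M_e=O^{p'}(C_{L_e}(A))H$, and define $M_f$ likewise. Both groups have $V$ as a Sylow $p$-subgroup, with normaliser $VH$. By Lemma~\ref{lem:rank1}, $M_e/(V\cap Q_e)A$ is almost simple, and its socle is a rank one group. The largest subgroup of $VH$ normal in both $M_e$ and $M_f$ has the form $K\times A$ with $K\leqslant V\cap Q_e\cap Q_f$. The Cartan subgroup of the socle acts nontrivially on $(V\cap Q_e)/K$, by the weights just found. Hence $(V\cap Q_e)/K$ contains its centraliser in $M_e/KA$. The same holds for $f$. So Theorem~\ref{thm:DS} applies to the amalgam $(M_e,M_f,VH)$ modulo $KA$. But $H/A$ is cyclic, contrary to (R1). This proves \eqref{eq:same}.

Suppose that no common member has kernel $H_e$. The weights of $C/(C\cap Q_f)$ are common members, by Claim~\ref{cl:sign}, so they all have kernel $A$ by Lemma~\ref{lem:rank1}(iii). Thus $[C,A]\leqslant Q_f$. On the other hand $[C,A]$ covers $U_w/Q_e$, again by Lemma~\ref{lem:rank1}(iii). So $C_{[C,A]}(A)$ lies in $V\cap Q_f$ but not in $Q_e$, contradicting \eqref{eq:same}.

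Therefore some common member has kernel $H_e$, and $H_f\leqslant H_e$. By symmetry $H_e=H_f$. Now use Claim~\ref{cl:sign}, and \eqref{eq:same} with $A=H_e$.
\end{proof}

The edges therefore fall into finitely many classes according to the set $\pm\Psi_e$. We call these classes \emph{walls}. For a wall $\alpha$ containing $e$, put
\[
H_\alpha=H_e,\qquad Y_\alpha=C_{Q_e}(H_\alpha),\qquad X_\alpha(w)=C_{U_w}(H_\alpha).
\]
The group $X_\alpha(w)$ does not change across an edge outside $\alpha$. Consequently $Y_\alpha\leqslant U_w$ for every $w$. We write $X_\alpha=X_\alpha(1)$ and $X_i=C_U(H_i)$.

Suppose that the edges of types $i$ and $j$ at the chamber $1$ lie in different walls. Put $A=H_i\cap H_j$. Let $\mathcal A_{ij}$ be the amalgam $(C_{L_i}(A)H,\,C_{L_j}(A)H,\,C_U(A)H)$, taken modulo the largest subgroup of $C_U(A)H$ that is normal in both members. This subgroup is the product of $A$ and a $p$-group.

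\begin{claim}\label{cl:rank2}
Either $r_i$ fixes $\Psi_j$ and $r_j$ fixes $\Psi_i$ pointwise, in which case we put $m_{ij}=2$, or $\mathcal A_{ij}$ is as in Theorem~\ref{thm:DS}, in which case we put $m_{ij}=m$. In both cases:
\begin{enumerate}
\item[(i)] along the line through $1$ whose edges have types $i$ and $j$, the walls repeat with period $m_{ij}$, and any $m_{ij}$ consecutive walls are distinct;
\item[(ii)] $C_{\langle X_i,X_j\rangle}(H_\alpha)\nleqslant Y_\alpha$ for each of these walls $\alpha$;
\item[(iii)] $(r_ir_j)^{m_{ij}}=1$.
\end{enumerate}
\end{claim}
\begin{proof}
Let $\overline U$ and $\overline Q_k$ be the images of $C_U(A)$ and $C_{Q_k}(A)$ in $\mathcal A_{ij}$. The weights of $\overline Q_i$ include $\Psi_j$, and those of $\overline Q_j$ include $\Psi_i$. Put $\theta_k=r_k-1$. By Lemma~\ref{lem:rank1}(i), $\theta_k$ takes values in $\mathbb Z\Psi_k$ and kills the characters that vanish on $T_k$.

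Suppose that $O^p(C_{L_i}(A))$ centralises $\overline Q_i$. Then all weights of $\overline U$ outside $\Psi_i$ vanish on $T_i$, so $r_i$ fixes $\Psi_j$. For $a\in\Psi_i$, the character $r_ja$ is a weight of $\overline Q_j$ that agrees with $a$ on $T_i$. So $r_ja=a$ by Lemma~\ref{lem:rank1}(ii). Thus $\theta_i\theta_j=\theta_j\theta_i=0$, and (i)--(iii) are clear. The same argument applies with $i$ and $j$ interchanged.

Otherwise the centraliser of $\overline Q_i$ lies in the image of $C_{Q_i}(A)H_i$. An element of $H_i$ centralising $\overline Q_i$ lies in $H_j$, and hence in $A$. So $\overline Q_i$ contains its centraliser, as does $\overline Q_j$, and Theorem~\ref{thm:DS} applies.

Let $e_1,e_2,\dots$ be the edges of the line, read from $1$ in one direction. For $t\leqslant m$, the $t$-th root subgroup of $\overline U$ has weights $\Psi_{e_t}$, and its preimage lies in $Q_{e_s}$ for $s<t$ but not in $Q_{e_t}$. Also $\Psi_{e_{t+m}}=-\Psi_{e_t}$. Suppose that $e_s$ and $e_t$, with $s<t\leqslant m$, lie in one wall $\alpha$. Then the $t$-th root subgroup is covered by a subgroup of $C_{Q_{e_s}}(H_\alpha)=Y_\alpha\leqslant Q_{e_t}$, a contradiction. This gives (i), and (ii) follows from (R2).

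By (R3) we have $\theta_i\theta_j\theta_i=v\theta_i$ and $\theta_j\theta_i\theta_j=v\theta_j$. Also $\theta_k^2=-2\theta_k$. Expanding, the two sides of the braid relation of length $m$ differ by $(v-1)(\theta_i-\theta_j)$ if $m=3$. For $m=4,6,8$ they differ by $g_m(v)(\theta_i\theta_j-\theta_j\theta_i)$, where
\[
g_4=v-2,\qquad g_6=(v-1)(v-3),\qquad g_8=(v-2)\bigl((v-2)^2-2\bigr).
\]
The table shows that $q-1$ divides $g_m(v)$. By (R3), $q-1$ annihilates $\theta_i\theta_j$ and $\theta_j\theta_i$. (For $\PSU_5(q)$, note that the reflection at the unitary node $k$ acts on the image of $\theta_k$ both as $-1$ and as $-q$.) This proves (iii).
\end{proof}

Two edges at the same chamber may lie in the same wall. The next claim shows that this does no harm.

\begin{claim}\label{cl:dup}
If the edges of types $i$ and $i'$ at $1$ lie in the same wall, then $r_i$ and $r_{i'}$ agree on every $\Psi_j$. Also $m_{ij}=m_{i'j}$ whenever these are defined.
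\end{claim}
\begin{proof}
The groups $U/Q_i$ and $U/Q_{i'}$ are isomorphic, so the two rank one groups have the same type and field. This settles the case where $j$ belongs to the same wall. Otherwise $m_{ij}=2$ exactly when $r_j$ fixes $\Psi_i=\Psi_{i'}$ pointwise, by (R3). So we may assume that $\mathcal A_{ij}$ and $\mathcal A_{i'j}$ both appear in the table, with parameters $v$ and $v'$.

Suppose that their types differ. Then both are among $\PSL_3(q)$, $\PSp_4(q)$ and $G_2(q)$. Interchanging $i$ and $i'$ if necessary, we may assume that $m_{ij}=4$, or that $m_{ij}=6$ and $m_{i'j}=3$. Take $a\in\Psi_i$ and put $\gamma=r_ja$. By (R3), $r_{i'}r_i$ fixes $a$ and maps $\gamma$ to $\gamma+(v'-v)a$. It preserves $\delta_1$, since $\delta_{s_{i'}s_i}=\delta_1$. So the characters
\[
\gamma+k(v'-v)a\qquad(k\in\mathbb Z)
\]
are real and have sign $+1$ at $1$. There are at least $(q-1)/2$ of them.

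These characters vanish on $H_i\cap H_j$, so $(r_ir_j)^{m_{ij}/2}$ negates them. By Claim~\ref{cl:sign}, each is a weight of one of the $m_{ij}$ root subgroups of $\mathcal A_{ij}$. They all have the same restriction to $H_i$. This restriction has order at least $(q-1)/3$, so its Frobenius twists are distinct. Hence none of them lies in $\Psi_i$, and each other root subgroup accounts for at most one. Thus $(q-1)/2\leqslant m_{ij}-1$. This leaves only $G_2(11)$, with all five remaining positive roots agreeing on $H_i$. That is false, because the simple root at $j$ occurs in them with both coefficients $1$ and $2$.

So the types agree and $v=v'$. If $j$ can be given the label $2$ in one of the two amalgams, then each $b\in\Psi_j$ equals $\theta_ja$ for some $a\in\Psi_i$, and $\theta_ib=va=\theta_{i'}b$. If $j$ has label $1$ in both, then $\theta_i$ and $\theta_{i'}$ agree on the faithful members of $\Psi_j$ by (R4), and so on all of $\Psi_j$.
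\end{proof}

Choose $\Pi\subseteq I$ containing one index for each wall that has an edge at $1$. Let $W$ be the Coxeter group with matrix $(m_{ij})_{i,j\in\Pi}$. The span of the sets $\Psi_j$ is $\mathcal F$-invariant and contains every real character. By Claims~\ref{cl:rank2} and~\ref{cl:dup}, $\mathcal F$ acts on this span through the natural map $\mathcal F\to W$. Hence $\Psi_e$ depends only on the image of $e$ in the Cayley graph of $W$.

\begin{claim}\label{cl:finite}
A gallery whose type is a reduced word for $W$ meets each wall at most once. Hence $W$ is finite, and the walls correspond bijectively to its reflections.
\end{claim}
\begin{proof}
We use the reduction to a rank two residue that is familiar from the theory of buildings. Let $e_0,e_1,\dots,e_\ell$ be a shortest counterexample, so that $e_0$ and $e_\ell$ lie in one wall $\alpha$. By the choice of $\Pi$ we have $\ell\geqslant2$. Let $i$ and $j$ be the types of the last two edges.

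The type of $e_1,\dots,e_\ell$ represents an element $uz$ of $W$, where $z\in W_{\{i,j\}}$ has length at least two and $u$ is the shortest element of $uW_{\{i,j\}}$. Replace this part of the gallery by one whose type is a reduced word for $u$, followed by a reduced word for $z$ ending in $j$. The last edge has the same image in the Cayley graph as before, so we still have a shortest counterexample.

Let $c$ be the chamber after $e_0$, and let $d$ be the chamber reached after $u$. Let $\beta$ and $\gamma$ be the walls of the edges of types $i$ and $j$ at $d$. If $z$ had length $m_{ij}$, then one of these two edges would lie in $\alpha$ and give a shorter counterexample. So $z$ has smaller length, and $\beta,\gamma\neq\alpha$ by Claim~\ref{cl:rank2}(i).

The gallery from $c$ to $d$ remains reduced when it is extended by either of these two edges. By minimality it therefore meets neither $\beta$ nor $\gamma$. Hence $X_\beta(d)=X_\beta(c)$ and $X_\gamma(d)=X_\gamma(c)$, and both groups lie in $Q_{e_0}$. So the centraliser of $H_\alpha$ in $\langle X_\beta(d),X_\gamma(d)\rangle$ lies in $Y_\alpha$. This contradicts Claim~\ref{cl:rank2}(ii), translated to $d$.

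There are finitely many walls, so $W$ is finite. Edges that give the same reflection of $W$ lie in the same wall, by Claim~\ref{cl:sign}. A reduced word for the longest element $w_0$ shows that distinct reflections give distinct walls.
\end{proof}

Let $\Phi$ be the root system of $W$, and label the walls by $\Phi^+$. We obtain disjoint sets $\Psi_\alpha$, for $\alpha\in\Phi$, such that $w\Psi_\alpha=\Psi_{w\alpha}$ and such that $\delta_1=1$ on $\Psi_\alpha$ exactly when $\alpha>0$.

\begin{claim}\label{cl:core}
The group $K=\bigcap_wU_w$ is normal in every $L_i$. The weights of $U/K$ are the members of the sets $\Psi_\alpha$ with $\alpha\in\Phi^+$, each occurring once.
\end{claim}
\begin{proof}
Intersect the groups $U_w$ over subtrees that grow one edge at a time. This gives a subnormal series from $U$ to $K$ whose factors have only real weights. So a character that is not real has the same multiplicity in $K$ as in $U$. A character in $\pm\Psi_\alpha$ has the same multiplicity in $X_\alpha$ as in $U$. Hence $U$ is generated by $K$ and the groups $X_\alpha$.

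Fix $\alpha$. Let $\mathcal C$ be the set of chambers that can be reached from $1$ without crossing $\alpha$, and let $e\in\alpha$ be an edge leaving $\mathcal C$. The group $K_\alpha=\bigcap_{w\in\mathcal C}U_w$ contains $X_\alpha$ and has $D=K_\alpha\cap Q_e$ as a normal subgroup. The image of $\mathcal C$ is a half of the finite Coxeter complex of $W$, so $\mathcal C$ contains an edge of every wall other than $\alpha$. Therefore $C_D(H_\beta)\leqslant Y_\beta\leqslant K$ for every wall $\beta$. As $K\leqslant D\leqslant U$, the groups $D$ and $K$ have the same weights, and $D=K$.

So every $X_\alpha$ normalises $K$. Thus $K$ is normal in $U$, and hence in $L_i=\langle U,n_i\rangle$. The last assertion holds because $C_K(H_\alpha)=Y_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:amalgam}]
We use only Hypothesis~\ref{hyp} and the fact that $K=1$. Since $Y_\alpha=1$ for all $\alpha$, the group $E_i=C_{L_i}(H_i)$ is a complement to $Q_i$ in $L_i$. It contains $X_i$, $T_i$ and $n_i$.

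For distinct $i,j\in\Pi$, put $U_{ij}=\langle X_i,X_j\rangle$ and $V_{ij}=U_{ij}\cap Q_i$. There is a reduced gallery from $1$ that crosses exactly the walls outside the subsystem $\Phi_{ij}$ spanned by $i$ and $j$. If $w$ is its end, then $U_{ij}\leqslant U\cap U_w$, so all weights of $U_{ij}$ come from $\Phi_{ij}^+$. With (R2), it follows that $U_{ij}$ is generated by the $X_\alpha$ with $\alpha\in\Phi_{ij}^+$. Likewise $V_{ij}$ is generated by those other than $X_i$, so it is normalised by $E_i=\langle X_i,n_i\rangle$. If $m_{ij}=2$, then $U_{ij}=X_i\times X_j$ and $E_i$ centralises $X_j$. If $m_{ij}>2$, then $U_{ij}$ maps isomorphically onto the Sylow $p$-subgroup of $\mathcal A_{ij}$.

The diagram of $W$ is a forest. A single bond joins two groups of type $A_1$ over the same field. A multiple bond in a component of rank at least three has type $\PSp_4$, $\PSU_4$ or $\PSU_5$. So the diagram, with these types attached, is that of a direct product $\widehat G$ of simply connected groups of Lie type. We mark its standard subgroups with hats. By Claim~\ref{cl:core}, $|\widehat U|=|U|$.

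For each pair $i,j$ we now have epimorphisms $\varphi_i\colon\widehat E_i\to E_i$ and $\varphi_j\colon\widehat E_j\to E_j$ that respect the root subgroups and induce an isomorphism $\widehat U_{ij}\to U_{ij}$. This isomorphism is compatible with the actions of $\widehat E_i$ on $\widehat V_{ij}$ and of $\widehat E_j$ on $\widehat V_{ji}$. Two choices of $\varphi_i$ differ by diagonal and field automorphisms, and these extend to the rank two group. Working outwards in the forest, we can therefore choose one $\varphi_i$ for each node that serves for all pairs.

Let $\widetilde E_i$, $\widetilde X_i$ and $\widetilde V_{ij}$ be the graphs of these maps on $\widehat E_i$, $\widehat X_i$ and $\widehat V_{ij}$. Put
\[
\widetilde U=\langle\widetilde X_i:i\in\Pi\rangle\leqslant\widehat U\times U,\qquad \widetilde Q_i=\langle\widetilde V_{ij}:j\neq i\rangle .
\]
Then $\widetilde E_i$ normalises $\widetilde Q_i$, and $\widetilde U=\widetilde Q_i\widetilde X_i$. The kernel of either projection of $\widetilde U$ lies in every $\widetilde Q_i$ and is normalised by every $\widetilde E_i$. One kernel is thus a normal $p$-subgroup of $\widehat G$. The other lies in $U\cap U_w$, where $w$ is a reduced word for $w_0$. So both kernels are trivial.

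By (R2), $\widetilde U$ projects onto $\widehat U$. Since $|\widehat U|=|U|$, it is the graph of an isomorphism $\varphi\colon\widehat U\to U$. By construction $\varphi$ and $\varphi_i$ combine to give an epimorphism $\widehat Q_i\widehat E_i\to L_i$ with central $p'$-kernel, for each $i\in\Pi$. Also $\varphi(\widehat X_\alpha)=X_\alpha$ for all $\alpha\in\Phi^+$. Finally, indices $i$ and $i'$ in the same wall have $Q_i=Q_{i'}$, since both groups are generated by the remaining $X_\alpha$.
\end{proof}

\section{Proof of the main theorem}

Let $\Gamma$, $G$ and $\{x,y\}$ be as in Theorem~\ref{thm:main}. Put $S=O_p(G_{xy})$. For a vertex $u$ put $Q_u=O_p(G_u)$, which lies in $G_u^{[1]}$.

\begin{claim}\label{cl:Fstar}
$F^*(G_{xy})=S$.
\end{claim}
\begin{proof}
In each local action, the generalised Fitting subgroup of a point stabiliser is a $p$-group \cite[3.1.4]{GLS}. So $O^p(F^*(G_{xy}))$ lies in $G_x^{[1]}$, and it equals $O^p(F^*(G_x^{[1]}))$. It is therefore normal in $G_x$, and likewise in $G_y$. Now apply the Hauptlemma.
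\end{proof}

In particular $S\neq1$, so $S$ cannot lie in both $G_x^{[1]}$ and $G_y^{[1]}$. After interchanging $x$ and $y$ if necessary, there are two cases.
\begin{itemize}
\item[] \emph{Case I.} $S$ acts nontrivially on both $\Gamma(x)$ and $\Gamma(y)$. Put $\mathcal X=\{x,y\}$ and $B_1=B_2=G_{xy}$.
\item[] \emph{Case II.} $S=Q_y$. Put $\mathcal X=\Gamma(y)$, $B_1=G_y^{[1]}$ and $B_2=G_y$.
\end{itemize}
For $u\in\mathcal X$, let $B_u$ be $G_{xy}$ in Case I and $G_{uy}$ in Case II. Then $S=O_p(B_u)$, and $S$ acts nontrivially on $\Gamma(u)$. We set
\[
R_u=\langle S^{G_u}\rangle,\qquad D_u=R_u\cap B_u .
\]

\begin{claim}
$R_u/Q_u$ is a perfect central extension of the socle of the local action by a $p'$-group. The group $D_u$ is a normal subgroup of $B_1$, and $D_u/S$ is isomorphic to a Levi subgroup of $R_u/Q_u$.
\end{claim}
\begin{proof}
By Lemma~\ref{lem:diag}(ii), $S$ acts on $\Gamma(u)$ as a subgroup of the socle. So $R_u$ induces the socle. Since $[S,G_u^{[1]}]\leqslant Q_u$, we have $[R_u,G_u^{[1]}]\leqslant Q_u$. As $R_u$ is generated by $p$-elements, the first assertion follows. Now $D_u/Q_u$ is a parabolic subgroup and $D_u$ is normal in $B_u$, so $O_p(D_u)=S$.

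It remains to see that $D_u\leqslant B_1$ in Case II. The group induced by $D_u$ on $\Gamma(y)$ is normal in a point stabiliser. It is a quotient of $D_u/S$, so it has no composition factor of order $p$. It is therefore trivial.
\end{proof}

Let $B_0$ be the product of the groups $D_u$, which is normal in $B_2$. Let $U$ be a Sylow $p$-subgroup of $B_0$.

\begin{claim}
The rank one subgroups of the groups $R_u$ give groups $L_i$ satisfying Hypothesis~\ref{hyp}, with $K=1$.
\end{claim}
\begin{proof}
The group $O^{p'}(B_0/S)$ is a product of components, and each of them lies in $D_u/S$ or centralises it. By Lemma~\ref{lem:diag}(ii), it follows that $U=(U\cap D_u)(U\cap G_u^{[1]})$. The second factor centralises $R_u/Q_u$.

The preimage $N_{D_u}(U\cap D_u)$ of a Borel subgroup of $R_u/Q_u$ normalises $U$, and so it is normal in $N_{B_0}(U)$. Let $H$ be a complement to $U$ in the product of these preimages. Then $H$ is the product of the abelian normal subgroups $H\cap D_u$. By Lemma~\ref{lem:diag}(i), $H$ is abelian and induces diagonal automorphisms on each $R_u/Q_u$.

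For each $u\in\mathcal X$ and each node $i$ of $R_u/Q_u$, let $P_i\leqslant R_u$ be the preimage of the corresponding minimal parabolic subgroup, and put $L_i=UO^{p'}(P_i)$. Then Hypothesis~\ref{hyp} holds. The largest subgroup of $U$ that is normal in every $L_i$ is normalised by each $R_u$ and by $N_{B_2}(U)$. Since $B_2=B_0N_{B_2}(U)$, it is normal in both $G_x$ and $G_y$, and so it is trivial. Thus $K=1$ by Claim~\ref{cl:core}.
\end{proof}

All of Section~3 now applies. For an $H$-invariant subgroup $D$ of $U$, let $\Phi(D)\subseteq\Phi^+$ denote the set of roots $\alpha$ such that $D$ has a weight in $\Psi_\alpha$. (The Frattini subgroup will not appear again.) If $L_i$ normalises $D$, then $\Phi(D)$ is invariant under the reflection at $i$.

Let $J$ be a set of indices, and let $\Phi_J$ be the subsystem spanned by the corresponding simple roots. By the last remark, the largest subgroup of $U$ that is normal in $L_i$ for all $i\in J$ is $\langle X_\alpha:\alpha\in\Phi^+\setminus\Phi_J\rangle$. This is the image under $\varphi$ of a unipotent radical. Taking the indices with $L_i\leqslant B_0$ gives $S$. Adding the indices that come from $u\in\mathcal X$ gives $Q_u$. In Case II we also have $Q_y=S$. This proves part (a).

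The nodes of one quasisimple factor of $R_u/Q_u$ give a connected subset of $\Pi$, which we call a \emph{$u$-block}. The blocks cover $\Pi$, and distinct $u$-blocks are disjoint and not adjacent. The group $N=N_{B_2}(U)\cap N_{B_2}(H)$ acts on the Coxeter diagram. We have $B_2=B_0N$, and $B_0$ normalises each quasisimple factor. So $N$ is transitive on the $x$-blocks and on the $y$-blocks in Case I, and on all blocks in Case II.

For $k\geqslant1$ and $u\in\mathcal X\cup\{y\}$, put $\Phi_u^k=\Phi(G_u^{[k]}\cap S)$. Note that $G_u^{[k]}\cap S=O_p(G_u^{[k]})$ is normal in $G_u$. The next claim is immediate from this and Claim~\ref{cl:Fstar}.

\begin{claim}\label{cl:levels}
The set $\Phi_u^k$ consists of positive roots and is invariant under $W_J$ for each $u$-block $J$. It lies in $\Phi_{u'}^{k-d}$ if $u'$ is at distance $d<k$ from $u$. If it is empty, then $G_u^{[k]}=1$.
\end{claim}

Let $\alpha$ be a positive root, and let $\Delta$ be the component of the diagram that supports it.

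\emph{Part (c).} In Case I, we show that $\alpha$ is killed by a sequence of ten terms that alternates between the union of the $x$-blocks and the union of the $y$-blocks, starting with either. This is clear if $\Delta$ is a block. Otherwise $\Delta$ contains blocks of both kinds. If it contains just one of each, then they contain the two parts obtained by deleting a suitable edge, because $\Delta$ is a tree with at most three leaves.

Suppose instead that $\Delta$ contains several $x$-blocks. They are permuted transitively by the stabiliser of $\Delta$ in $N$, so none of them meets the centre of the tree $\Delta$. A $y$-block $J$ that meets the centre is invariant, and so it is the only $y$-block in $\Delta$. The components of $\Delta\setminus J$ lie in $x$-blocks and are permuted transitively. The case of several $y$-blocks is symmetric.

In every case Lemma~\ref{lem:kill}(i) gives the required sequence. If $\alpha\in\Phi_x^{10}$, then by Claim~\ref{cl:levels} its image after $t$ steps lies in $\Phi_x^{11-t}$ or $\Phi_y^{11-t}$. For $t=10$ this is a contradiction. So $G_x^{[10]}=1$, and likewise $G_y^{[10]}=1$.

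\emph{Part (b).} By (c) we may assume that Case II holds. By Lemma~\ref{lem:kill}(ii), $\alpha$ is killed by a sequence of five blocks, belonging say to $u_1,\dots,u_5\in\Gamma(y)$. If $\alpha\in\Phi_y^{10}$, then its image after $t$ steps lies in $\Phi_{u_t}^{11-2t}$. For $t=5$ this is a contradiction. Hence $G_y^{[10]}=1$ and $G_x^{[11]}=1$.

\emph{Part (d).} Some element of $G$ interchanges $x$ and $y$, so Case I holds. By the Frattini argument we may choose this element to normalise $U$ and $H$. Together with $N$ it generates a group that is transitive on all blocks. So every block in $\Delta$ meets the centre of $\Delta$, and $\Delta$ contains at most one block of each kind. By Lemma~\ref{lem:kill}(ii), $\alpha$ is killed by a sequence of five blocks. It is therefore killed by the alternating sequence of six terms that starts at $x$. As before, $\Phi_x^6=\emptyset$ and $G_x^{[6]}=1$.

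Together with the examples in Section~5, this proves Theorem~\ref{thm:main}.

\begin{proof}[Proof of Corollary~\ref{cor:weiss}]
If $G_{xy}^{[1]}=1$, then $G_x^{[2]}=1$. So suppose that $G_{xy}^{[1]}$ is a nontrivial $p$-group with $p\geqslant11$. We show that $L=G_x^{\Gamma(x)}$ is parabolic of characteristic $p$. The first step is the usual failure of factorisation argument, as in \cite{spigaffine,Morgan}.

Let $S=O_p(G_{xy})$, $Q=O_p(G_x^{[1]})$ and $Z=\Omega_1(Z(Q))$. The normal subgroup $C_{G_x}(Q)$ centralises $G_{xy}^{[1]}$. By the Hauptlemma and primitivity it lies in $G_x^{[1]}$. Hence $\Omega_1(Z(S))\leqslant Z$, and in the same way $C_{G_x}(Z)\leqslant G_x^{[1]}$. The Hauptlemma also shows that the Thompson subgroup of $S$ does not lie in $Q$. So some elementary abelian subgroup $A$ of $S$, of largest order, is not contained in $Q$. It acts on $Z$ as a nontrivial best offender.

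In particular a point stabiliser $L_y$ has a nontrivial normal $p$-subgroup, so $O_p(L)=1$. Put $R=\langle S^{G_x}\rangle$. Then $R/C_R(Z)$ is a central extension of a normal subgroup of $L$ by a $p'$-group, so it has no nontrivial normal $p$-subgroup.

We now use the General FF-module Theorem \cite[Theorems 1 and 2]{MS}. If $p\geqslant5$ and a finite group with no nontrivial normal $p$-subgroup acts faithfully on an $\mathbb F_p$-space, then its best offenders generate a product of components of Lie type in characteristic $p$. It follows that the socle $E$ of $L$ is a product of simple groups of Lie type in characteristic $p$, and that $E$ contains the image of $A$.

So $O_p(L_y)\cap E\neq1$. By the Borel--Tits theorem \cite[3.1.3]{GLS}, $E\cap L_y$ lies in a proper parabolic subgroup $P$ of $E$ that is normalised by $L_y$. The maximality of $L_y$ gives $E\cap L_y=P$. The degree of $L$ is then prime to $p$, so no minimal normal subgroup is regular, and $E$ is the only one. Theorem~\ref{thm:main}(d) completes the proof.
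\end{proof}

\section{Examples}

We use the following consequence of the Bruhat decomposition. Consider the coset graph of two standard parabolic subgroups of a group of Lie type, and let $\alpha$ be a positive root whose root subgroup is central in the standard Sylow $p$-subgroup. Suppose that the alternating sequence of $k$ terms starting at $x$ does not kill $\alpha$. Then this root subgroup lies in $G_x^{[k]}$. In \eqref{eq:E8} and \eqref{eq:F4} each step passes to the lowest root of an orbit, so no shorter alternating sequence kills the highest root.

For part (c), take $G=E_8(q)$ with $q\geqslant11$. Let $G_x$ and $G_y$ be the maximal parabolic subgroups obtained by deleting the nodes $5$ and $4$ respectively. Both local actions have socle $\PSL_5(q)$. The first step, with $\{1,2,3,4\}$, fixes the highest root, and \eqref{eq:E8} needs nine more. So $G_x^{[9]}\neq1$.

For part (d), take $X=F_4(q)$ with $q=2^f$, where $f\geqslant5$ is odd. Let $\Lambda$ be the coset graph of the two maximal parabolic subgroups obtained by deleting a middle node. A graph automorphism $\tau$ of order two interchanges them. So $G=X\langle\tau\rangle$ is vertex-transitive, and the local action has socle $\PSL_3(q)$. By \eqref{eq:F4}, $G_x^{[5]}\neq1$. This is a well-known locally projective example (see \cite{TrofSummary}).

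For part (b), keep $X$, $\Lambda$ and $\tau$, and let $Y=\PSL_2(q)$ act on the projective line $\Omega$. For each $2$-subset $\{i,j\}$ of $\Omega$, take a copy $\Lambda_{ij}$ of $\Lambda$ and label its two classes of vertices by $i$ and $j$. The stabiliser in $Y$ of a $2$-subset maps onto $\langle\tau\rangle$ through its action on that subset. Let $G=X^{\binom{q+1}{2}}\rtimes Y$ be the resulting twisted wreath product.

Define a bipartite graph $\Gamma$ as follows. A vertex of the first kind is a choice of an edge in every $\Lambda_{ij}$. It has one neighbour for each $i\in\Omega$, obtained by replacing the chosen edge of $\Lambda_{ij}$ by its end labelled $i$, for all $j\neq i$. The local actions of $G$ have socles $\PSL_2(q)$ and $\PSL_3(q)^q$, and both are parabolic of characteristic $2$.

Let $x$ be a vertex of the second kind, with index $i$, and choose a $2$-subset $\{j,k\}$ not containing $i$. Along a path of length at most ten from $x$, the edge in $\Lambda_{jk}$ is replaced by an adjacent edge at most four times. By \eqref{eq:F4}, a highest root subgroup of the corresponding copy of $X$ fixes every edge reached in this way. Hence $G_x^{[10]}\neq1$.

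\begin{remark}
Our results do not settle the Weiss or Goldschmidt--Sims Conjectures in full. They say nothing about fields of order at most $9$, and Theorem~\ref{thm:main} requires parabolic point stabilisers. Some restriction on the field is needed in Theorem~\ref{thm:amalgam}, as the sporadic amalgams in \cite{Gold,DS} show. It would be interesting to know whether the radius $6$ in part (d) remains valid over the small fields.
\end{remark}

\end{document}
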